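# Critical scalings for large product-form networks: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayolle and Lasgouttes introduced *critical sequences* to separate the saturated and unsaturated regimes of a closed product-form network with $n$ queues and $m_n$ customers. A short, self-contained proof of their classification theorem is given. Below the threshold, all three estimates, with their rate $1/m_n$, come from one elementary integral. Above it, no limit theorem is used: customers are moved from long queues to a bottleneck. The original statement needs two corrections, which we make and justify by counterexamples.

## 1 Introduction

Anyone who sizes a computer system or a fleet of shared vehicles meets the following question.

> *How many customers $m_n$ can a closed network of $n$ queues hold before one of its queues grows without bound?*

For Jackson networks with a limiting load profile, Malyshev and Yakovlev [11] answered it by complex analysis. Fayolle and Lasgouttes [5] allowed load-dependent rates and dispensed with the profile. Their main theorem, the first one of [5, Section 4], compares $m_n$ with a *critical sequence* $m_n^0$. Below it, the queues are independent up to an error $O(1/m_n)$. Above it, the mean length of every bottleneck diverges.

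Following Khinchin [10], they view the network as a family of independent variables conditioned on their sum. The unsaturated regime is then reached through two Berry–Esseen expansions, uniform on the whole line, the second of which carries an Edgeworth term. Saturated queues of the closed network are estimated by further local limit theorems, under additional assumptions.

Diaconis and Freedman [4] had obtained the rate of independence for identically distributed variables, also by Edgeworth expansions. The later arguments of Fricker and Tibi [6], and of Cator and Ferrari [1] for log-concave laws, give independence without a rate and leave out the overloaded regime.

The proof given here rests on two observations. First, only the *real part* of the characteristic function matters, and its phase enters through a cosine, hence to second order. No Edgeworth term has to be carried. Secondly, a bottleneck cannot stay short while other queues are long, because customers can be *transferred* to it at little cost.

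The theorem is false as printed in [5], for two reasons.

* Strong criticality is required in its third assertion, whereas it is needed in the first.
* The divergence of the mean queue lengths needs a hypothesis on the service rates of long queues. We use Assumption 2 below. It follows from the assumptions under which [5] analyzes saturated queues, and neither of its two parts can be dropped.

With these corrections, every conclusion of the theorem is proved.

Section 2 sets out the model and the method. Section 3 treats normal and heavy traffic, and Section 4 deduces the theorem. The assumptions are examined in Section 5. Section 6 contains an application and the counterexamples, and Section 7 some final comments. Two short computations are placed in the Appendix.

## 2 The model and an outline of the proof

The closed network has $n$ queues and $m_n$ customers, with $m_n\to\infty$ as in [5]. Queue $k$ serves at rate $\mu_k(q)>0$ when it holds $q$ customers, and $(\pi_k)$ is the invariant probability of the routing matrix. All these data depend on $n$, but this index is usually omitted.

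Let $\mathcal F_n$, assumed non-empty, be the set of queues for which
$$\mu_k=\liminf_{q\to\infty}\,[\mu_k(1)\cdots\mu_k(q)]^{1/q}$$
is finite; these numbers are taken to be positive. The other queues form $\mathcal I_n$, and for them we put $\mu_k=\mu_k(1)$. Define
$$\lambda^0_n=\min_{k\in\mathcal F_n}\frac{\mu_k}{\pi_k},\qquad r_k=\frac{\lambda_n^0\pi_k}{\mu_k},\qquad w_k(q)=\prod_{j=1}^q\frac{\lambda^0_n\pi_k}{\mu_k(j)} .$$
The *bottlenecks* are the elements of $\mathcal F^0_n=\{k\in\mathcal F_n: r_k=1\}$. The stationary queue lengths $Q=(Q_1,\dots,Q_n)$ have the law
$$P(Q=q)\ \propto\ \prod_{k=1}^n w_k(q_k),\qquad q_1+\dots+q_n=m_n. \tag{1}$$

### 2.1 Notation and assumptions

For $0<t<1$, let $X_1(t),\dots,X_n(t)$ be independent, with
$$P(X_k(t)=q)=\frac{w_k(q)t^q}{F_k(t)},\qquad F_k(t)=\sum_{q\ge0}w_k(q)t^q .$$
This is the open network of [5] at intensity $t\lambda_n^0$. For every $t$, (1) is the law of these variables given that their sum is $m_n$.

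The function $M_n(t)=\sum_kEX_k(t)$ increases continuously from $0$, since $tM_n'(t)=\sum_k\operatorname{Var}X_k(t)$. Put
$$t_n=\sup\{t<1:\ M_n(t)\le m_n\},$$
which is the load $\rho_n^0$ of [5]. When $t_n<1$, we write $X_k=X_k(t_n)$, $S=\sum_kX_k$ and $\sigma_n^2=\operatorname{Var}S$. Then $ES=m_n$.

As in [5], $a=\Omega(b)$ means that $a=O(b)$ and $b=O(a)$. Implied constants never depend on $n$ or on the queues. For a variable $Y$ with law $(p_q)_{q\geq0}$, let
$$\gamma^2(Y)=\sum_{j\ge0}\frac{p_{2j}\,p_{2j+1}}{p_{2j}+p_{2j+1}}\le\frac14\qquad(0/0=0).$$

**Assumption 1.** *For each $A<1$, the mean, the variance and the fourth central moment of $X_k(t)$, as well as $\gamma^2(X_k(t))$, are $\Omega(tr_k)$, uniformly over the pairs $(k,t)$ such that $k\in\mathcal I_n$ or $tr_k\le A$.*

This is contained in the moment assumption of [5, Section 4], which is also used there at every intensity. The other hypothesis of the original theorem, $\max_k r_k/\sum_k r_k\to0$, will not be needed.

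In the range of Assumption 1, the bound $\gamma^2\le1/4$ forces $tr_k=O(1)$. Hence
$$EX_k(t)^4=O(tr_k)=O(1),\qquad \log F_k(t)=\int_0^tEX_k(u)\,\frac{du}u=O(1). \tag{2}$$
Now $w_k(q)t^q\le F_k(t)$ and $q^4w_k(q)t^q\le F_k(t)EX_k(t)^4$. Taking $t=1/2$ in the first inequality and $t\to1$ in the second gives
$$w_k(q)=O(2^q)\ \text{ for all }k,\qquad w_k(q)=O(r_kq^{-4})\ \text{ if }k\in\mathcal I_n\text{ or }r_k\le A. \tag{3}$$

The next assumption is used only in heavy traffic.

**Assumption 2.** *There are constants $c_0>0$, $q_0\ge1$ and $A<1$ such that:*

*(a) $w_k(q)\ge c_0q^{-2}$ for all $n$, $k\in\mathcal F^0_n$ and $q\ge q_0$;*

*(b) $\liminf_{q\to\infty}\,\inf\,\mu_\ell(q)/\mu_\ell\ge1$, the infimum being over all $n$ and all $\ell\in\mathcal F_n$ with $r_\ell>A$.*

By (a), a bottleneck can be saturated. By (b), a heavily loaded queue does not fall much below its nominal rate when it is very long.

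### 2.2 The method in brief

In normal traffic, $t_n$ stays away from $1$. The conditioning is then controlled by the probabilities of a sum *near its mean*, and a single estimate of these gives the joint law, the marginals and the means.

In heavy traffic, a Chernoff bound shows that the short queues cannot hold all the customers. A positive fraction must therefore wait in long queues, from which they can be transferred to any given bottleneck.

## 3 Estimates in the two regimes

### 3.1 Normal traffic

That odd terms do no harm at the mean is familiar from the saddle-point method (Daniels [3]). The following form of this fact is all we need.

**Lemma 1.** *Let $Y=\sum_k Y_k$ be a finite sum of independent non-negative integer variables, with variance $\sigma^2>0$. Suppose that*
$$\sum_kE(Y_k-EY_k)^4\le K\sigma^2,\qquad \sum_k\gamma^2(Y_k)\ge\sigma^2/K .$$
*Then, for every integer $s$, with a constant depending only on $K$,*
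$$\sqrt{2\pi}\,\sigma\,P(Y=s)=1+O\Big(\frac{1+(s-EY)^2}{\sigma^2}\Big).$$

*Proof.* This is done in Appendix A.1. ∎

**Proposition 2.** *Let Assumption 1 hold, and suppose that $t_n\le\tau<1$ for large $n$. Then, for large $n$ and $q_1+\dots+q_n=m_n$,*
$$P(Q=q)=\sqrt{2\pi}\,\sigma_n\prod_{k=1}^nP(X_k=q_k)\,\Big[1+O\Big(\frac1{m_n}\Big)\Big]. \tag{4}$$
*For fixed $j$, uniformly in $q_1,\dots,q_j\geq 0$,*
$$P(Q_1=q_1,\dots,Q_j=q_j)=\prod_{k=1}^jP(X_k=q_k)\,\Big[1+O\Big(\frac{1+(q_1+\dots+q_j)^2}{m_n}\Big)\Big]. \tag{5}$$
*Finally, uniformly in $k$,*
$$EQ_k=EX_k\,\Big[1+O\Big(\frac1{m_n}\Big)\Big]=O(1). \tag{6}$$

*Proof.* By Assumption 1, $\sigma_n^2=\Omega(m_n)$, and Lemma 1 applies with the same $K$ to every subfamily of the $X_k$. Since $ES=m_n$,
$$\sqrt{2\pi}\,\sigma_nP(S=m_n)=1+O(1/m_n),$$
which gives (4).

Let $S'=S-X_1-\dots-X_j$ and $s=q_1+\dots+q_j$. By (2), $S'$ has mean $m_n-O(1)$ and variance $\sigma_n^2-O(1)$. So Lemma 1 gives
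$$\frac{P(S'=m_n-s)}{P(S=m_n)}=1+O\Big(\frac{1+s^2}{m_n}\Big),$$
and this ratio is exactly the bracket in (5).

Lastly, apply (5) to the single queue $k$, multiply by $q_k$ and sum. This yields $EQ_k=EX_k+O\big(E[X_k+X_k^3]/m_n\big)$, and $EX_k^3=O(EX_k)=O(1)$ by (2). ∎

### 3.2 Heavy traffic

The transfer of customers is expressed by an inequality between two queues.

**Lemma 3.** *Let Assumptions 1 and 2 hold. For each integer $x\ge0$ and each $\eta>0$, there is $L\geq1$ such that, for all $n$, $k\in\mathcal F_n^0$ and $\ell\ne k$,*
$$E[Q_\ell\,;\,Q_\ell>L,\ Q_k=x]\le\eta\,E[Q_k(Q_\ell+r_\ell)]. \tag{7}$$

*Proof.* This is done in Appendix A.2. ∎

**Proposition 4.** *Let Assumptions 1 and 2 hold, and let $n\to\infty$ along a subsequence. Suppose there is $\kappa<1$ such that, for each $t<1$, $M_n(t)\le\kappa m_n$ for large $n$. Then $EQ_{k_n}\to\infty$ for every choice of $k_n\in\mathcal F^0_n$.*

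*Proof.* Write $k=k_n$ and $m=m_n$. Fix $\kappa'\in(\kappa,1)$, an integer $x\ge0$ and $\eta>0$, and take $L$ from Lemma 3. Then $m=Q_k+T+U$, where
$$T=\sum_{\ell\ne k}Q_\ell\mathbf 1_{\{Q_\ell\le L\}},\qquad U=\sum_{\ell\ne k}Q_\ell\mathbf 1_{\{Q_\ell> L\}} .$$

*Long queues.* Assumption 1 gives $\sum_\ell r_\ell=O(M_n(1/2))=O(m)$. By Markov's inequality and (7), for large $n$,
$$P(Q_k=x,\ T\le\kappa'm)\le\frac{E[U;\,Q_k=x]}{(1-\kappa')m-x}\le\frac{\eta\,(m+\sum_\ell r_\ell)\,EQ_k}{(1-\kappa')m-x}\le C\eta\,EQ_k, \tag{8}$$
where $C$ does not depend on $\eta$.

*Short queues.* Choose $h>0$ so small that
$$2\delta:=\kappa'h-\kappa\,\frac{e^{hL}-1}L>0,$$
and then take $t=e^{-\delta}$. Let $S'=\sum_{\ell\ne k}X_\ell(t)$, and define $T'$ like $T$, with $X_\ell(t)$ in place of $Q_\ell$. Since $e^{hy}\le1+y(e^{hL}-1)/L$ on $[0,L]$, independence gives, for large $n$,
$$P(T'>\kappa'm)\le\exp\Big(-h\kappa'm+M_n(t)\frac{e^{hL}-1}L\Big)\le e^{-2\delta m}.$$
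By (1) and Assumption 2(a),
$$P(Q_k=x,\ T>\kappa'm)=\frac{t^{x-m}\,w_k(x)\,P(S'=m-x,\ T'>\kappa'm)}{E[t^{-S'}w_k(m-S');\,S'\le m]}\le\frac{w_k(x)\,e^{-\delta m}}{c_0m^{-2}\,P(S'\le m-q_0)} .$$
This tends to $0$, because $w_k(x)$ is bounded by (3), and $P(S'\le m-q_0)\ge1-\kappa m/(m-q_0)$ by Markov's inequality.

Adding (8), we obtain
$$P(Q_k=x)\le C\eta\,EQ_k+o(1).$$
Suppose that $EQ_k$ stayed bounded along a further subsequence. As $\eta$ is arbitrary, $P(Q_k=x)$ would tend to $0$ along it for every $x$, which is impossible with bounded means. ∎

**Remark.** The second step uses two known devices. A normalizing constant is bounded from below by placing the excess on one site, as in Grosskinsky, Schütz and Spohn [9]. An exponentially small event is played against a subexponential one, as in Chung and Erdős [2].

## 4 Critical scaling

**Definition** ([5]). A positive sequence $m_n^0$ is *weakly critical* if
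$$g(t)=\limsup_{n\to\infty}\frac{M_n(t)}{m_n^0}$$
is finite for $0<t<1$, and $g^*=\lim_{t\to1-}g(t)$ is $1$ or $\infty$. It is *strongly critical* if moreover $g_*=g^*$, where
$$g_*=\lim_{t\to1-}\,\liminf_{n\to\infty}\frac{M_n(t)}{m_n^0}.$$

Under Assumption 1, $M_n(t)=\Omega(M_n(1/2))$ for each $t$. So a constant multiple of $M_n(1/2)$ is always weakly critical, as observed in [5].

**Theorem 5.** *Let Assumption 1 hold, and let $m_n^0$ be weakly critical, with $g^*=1$.*

*(i) If $\limsup m_n/m_n^0<g_*$, then (4), (5) and (6) hold, and $EQ_k$ is bounded uniformly in $k$ and $n$. For a strongly critical sequence, the condition reads $\limsup m_n/m^0_n<1$.*

*(ii) If $\limsup m_n/m_n^0>1$, then $\limsup t_n=1$. Under Assumption 2, $\limsup EQ_{k_n}=\infty$ for every choice of $k_n\in\mathcal F_n^0$.*

*(iii) If $\liminf m_n/m_n^0>1$, then $t_n\to1$. Under Assumption 2, $EQ_{k_n}\to\infty$ for every choice of $k_n\in\mathcal F_n^0$.*

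*When $g^*=\infty$, the same assertions hold with "$<\infty$" for "$<1$" and "$=\infty$" for "$>1$".*

For fixed $q_1,\dots,q_j$, the relative error in (5) is $O(1/m_n)$. Thus (4)–(6) are the three estimates of the original theorem.

*Proof.* In case (i), the definition of $g_*$ provides $\tau<1$ with
$$\limsup m_n/m_n^0<\liminf M_n(\tau)/m_n^0 .$$
Hence $t_n\le\tau$ for large $n$, and Proposition 2 applies.

In case (iii), for every $t<1$,
$$\limsup_{n\to\infty}\frac{M_n(t)}{m_n}\le\frac{g(t)}{\liminf m_n/m_n^0}.$$
The right side is $0$ if $g^*=\infty$, and is at most $1/\liminf (m_n/m_n^0)<1$ if $g^*=1$. In both cases it is less than some $\kappa<1$ independent of $t$. Therefore $t_n\to1$ and, under Assumption 2, Proposition 4 applies.

Case (ii) is the same argument along a subsequence on which $m_n/m_n^0$ tends to its upper limit. ∎

## 5 Checking the assumptions

Nothing in this section or the next is used in the proof of Theorem 5.

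Assumption 2 holds for any mixture of infinite-server queues and queues with at most $c$ servers. Indeed, $w_k\ge1$ at a bottleneck, and $\mu_\ell(q)=\mu_\ell$ for $\ell\in\mathcal F_n$ and $q\ge c$. More generally, it follows from the two additional assumptions made in [5] to study saturated queues, the first being read, like Assumption 1, at every intensity.

**Lemma 6.** *Let Assumption 1 hold. Suppose that, uniformly in $k\in\mathcal F_n^0$, $n$, $t$ and $\theta$,*
$$Ee^{\mathrm i\theta X_k(t)}=\Big(\frac{1-t}{1-te^{\mathrm i\theta}}\Big)^{\xi_k}\psi_{k,t}(\theta),\qquad 1\le\xi_k\le\xi_{\max},\qquad\psi_{k,t}'(\theta)=O(1),$$
*and that $r_\ell\le A<1$ on $\mathcal F_n\setminus\mathcal F_n^0$. Then Assumption 2 holds.*

*Proof.* Only the bottlenecks need attention. Let $G(z)=(1-z)^{\xi_k}F_k(z)=\sum_jd_jz^j$. Since $\psi_{k,t}(\theta)=G(te^{\mathrm i\theta})/G(t)$, we have $|zG'(z)|=O(G(|z|))$ in the unit disc. By (2), $G(1/2)=\Omega(1)$, so integrating $G'/G$ shows that $G=\Omega(1)$ on $[1/2,1)$. Parseval's identity now gives $\sum j^2d_j^2=O(1)$, whence $\sum_{j>J}|d_j|=O(J^{-1/2})$.

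The coefficients $b_q=\prod_{j=1}^q\big(1+(\xi_k-1)/j\big)$ of $(1-z)^{-\xi_k}$ are non-decreasing, and $b_{q-1}/b_q\to1$ uniformly. Consequently, uniformly as $q\to\infty$,
$$\frac{w_k(q)}{b_q}=\sum_{j\le q}d_j\frac{b_{q-j}}{b_q}\longrightarrow G(1-)=\Omega(1).$$
This gives (a), since $b_q\geq1$. It also gives (b), since $\mu_k(q)/\mu_k=w_k(q-1)/w_k(q)$. ∎

The following criterion is enough for our examples.

**Lemma 7.** *If $\mathcal I_n=\emptyset$, $w_k(1)=\Omega(r_k)$ and $w_k(q)\le r_k^q\,e^{\sqrt q}$, then Assumption 1 holds.*

*Proof.* For $tr_k\le A$ we have $F_k(t)=\Omega(1)$. So the law of $X_k(t)$ satisfies $p_0=\Omega(1)$, $p_1=\Omega(tr_k)$ and $EX_k(t)^4=O(tr_k)$. Each of the four quantities in Assumption 1 lies between $p_0p_1/16$ and $16\,EX_k(t)^4$. ∎

## 6 Examples

### 6.1 Jackson networks

For single-server queues, $w_k(q)=r_k^q$, and both assumptions hold. Suppose that $M_n(t)/n$ converges for each $t$, and let $\lambda_{cr}$ be the supremum of the limits. If $m_n/n\to\lambda$, Propositions 2 and 4 show that the mean queue lengths are bounded for $\lambda<\lambda_{cr}$, and diverge at every bottleneck for $\lambda>\lambda_{cr}$. This is the dichotomy of [11]. No gap between the bottlenecks and the other queues is required.

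### 6.2 Why the statement must be corrected

In [5], assertion (i) is stated with $g^*$ in place of $g_*$, and (ii)–(iii) are stated without Assumption 2.

In the three networks below, $\pi_k=1/n$, $\mu_k(q)=w_k(q-1)/w_k(q)$ and $w_1\equiv1$. Queue 1 is thus an $M/M/1$ bottleneck, and $t_n<1$. Each network satisfies the hypotheses of the original theorem: all $r_k$ are $1/2$ or $1$, and the proof of Lemma 7 covers every absolute central moment of order $1$ to $4$.

**Assumption 2(a) cannot be dropped, nor its exponent increased.** Take $w_k(q)=(1+q)^{-p}$ for $k\ge2$, with $p>2$. These are weights of the condensing type studied in [9]. Every queue is a bottleneck, and (b) holds. The number $a=\lim_{t\to1-}EX_2(t)$ is finite, and $m_n^0=an$ is strongly critical with $g^*=1$. Yet for $m_n=\lceil2an\rceil$, symmetry gives $EQ_2\le m_n/(n-1)=O(1)$.

**Assumption 2(b) cannot be dropped.** Take $m_n=n^3$, and let all weights equal $1$ except $w_2(m_n)=e^{\sqrt{m_n}}$. Then (a) holds, $m_n^0=n$ is strongly critical with $g^*=\infty$, and $m_n/m_n^0\to\infty$. There are at most $(m_n+1)^n$ states. All have weight $1$, except the one in which queue 2 holds every customer. Thus
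$$EQ_1\le m_n(m_n+1)^ne^{-n^{3/2}}\longrightarrow0,$$
although $EX_1=t_n/(1-t_n)\to\infty$. So saturation of the open network does not by itself carry over to the closed one. Other discrepancies caused by size-dependent rates are described in [8].

**In (i), $g_*$ cannot be replaced by $g^*$.** Take $w_k(q)=2^{-q}$ for $k\ge2$, so that $M_n(t)/n\to t/(2-t)$. Let $m_n^0=n$ for even $n$ and $m_n^0=3n$ for odd $n$. This sequence is weakly critical with $g^*=1$. For $m_n=\lfloor2m_n^0/3\rfloor$ we have $m_n/m_n^0\to2/3$, but Proposition 4 gives $EQ_1\to\infty$ along the odd integers.

## 7 Closing remarks

Since (5) is uniform in $q_1,\dots,q_j$, it can be summed. In normal traffic, any fixed number of queues is therefore within $O(1/m_n)$ of the product law in total variation.

Proposition 4 places no restriction on the number of bottlenecks, and does not ask that their generating functions have algebraic singularities. In return, it gives no rate of divergence. The finer theorems of [5], which describe the neighbourhood of the threshold and the limit laws above it under stronger assumptions, are not reproved here.

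## Appendix

### A.1 Proof of Lemma 1

Let $\varphi_k$, $\sigma_k^2$ and $\beta_k$ be the characteristic function, the variance and the fourth moment of $Y_k-EY_k$. Put $\varphi=\prod_k\varphi_k$ and $x=s-EY$.

We begin with a bound of Gnedenko [7], also used in [5, 6]. For $p,p'\ge0$,
$$|p+p'e^{\mathrm i\theta}|=\sqrt{(p+p')^2-2pp'(1-\cos\theta)}\le p+p'-\frac{pp'}{p+p'}(1-\cos\theta).$$
Pairing the values $2j$ and $2j+1$ gives $|\varphi_k(\theta)|\le1-\gamma^2(Y_k)(1-\cos\theta)$. Hence $|\varphi(\theta)|\le e^{-c\sigma^2\theta^2}$ on $[-\pi,\pi]$, for some $c=c(K)\in(0,1/2]$.

We claim that, on the same interval,
$$\operatorname{Re}\big[e^{-\mathrm ix\theta}\varphi(\theta)\big]=e^{-\sigma^2\theta^2/2}+O\big(x^2\theta^2+\sigma^2\theta^4+\sigma^4\theta^6\big)\,e^{-c\sigma^2\theta^2}. \tag{9}$$
If $K\sigma^2\theta^4>1$, this follows from the bound on $|\varphi|$. Otherwise $\sigma_k^4\theta^4\le\beta_k\theta^4\le1$, so that $|\varphi_k-1|\le\sigma_k^2\theta^2/2\le1/2$ and $\log\varphi_k=\varphi_k-1+O(\beta_k\theta^4)$. Taylor's formula then gives
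$$\varphi(\theta)=\exp\big(-\sigma^2\theta^2/2-\mathrm i\nu\theta^3+O(\sigma^2\theta^4)\big),\qquad \nu=\tfrac16\sum_kE(Y_k-EY_k)^3 .$$
Here $\nu=O(\sigma^2)$, because $|y|^3\le y^2+y^4$. The remainder being bounded, the left side of (9) equals
$$e^{-\sigma^2\theta^2/2}\big[\cos(x\theta+\nu\theta^3)+O(\sigma^2\theta^4)\big],$$
and (9) follows from $|1-\cos u|\le u^2/2$.

Now integrate (9) over $[-\pi,\pi]$. The left side gives $2\pi P(Y=s)$. Since $\int_{\mathbb R}\theta^{2j}e^{-c\sigma^2\theta^2}d\theta=O(\sigma^{-2j-1})$, the error term gives $O((1+x^2)\sigma^{-3})$. The Gaussian term gives $\sqrt{2\pi}/\sigma+O(\sigma^{-3})$, because $1\le\theta^2$ outside $[-\pi,\pi]$. ∎

### A.2 Proof of Lemma 3

Condition on all the queues other than $k$ and $\ell$, and write $Q_k+Q_\ell=x+y$. There is nothing to prove unless $y>L$. The pair $(Q_k,Q_\ell)$ equals $(x+j,\,y-j)$ with probability proportional to $w_k(x+j)\,w_\ell(y-j)$. By Assumption 2(a), $(x+j)\,w_k(x+j)\ge c_0/(x+j)$ for $j\ge q_0$. It therefore suffices to show that
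$$w_k(x)\,y\,w_\ell(y)\le\eta\,c_0\sum_{j=q_0}^{y}\frac{y-j+r_\ell}{x+j}\,w_\ell(y-j)\qquad\text{for }y>L. \tag{10}$$
By (3), $w_k(x)$ is at most a constant $W$ depending only on $x$. Let $A$ be as in Assumption 2.

*If $\ell\in\mathcal I_n$ or $r_\ell\le A$, move all $y$ customers.* The term $j=y$ of the sum is $r_\ell/(x+y)$. By (3), the left side of (10) is $O(r_\ell\,y^{-3})$. So (10) holds for $L$ large.

*If $\ell\in\mathcal F_n$ and $r_\ell>A$, move a bounded number of them.* Choose $J$ such that
$$\eta\,c_0\sum_{j=q_0}^J\frac1{x+j}\ge4W .$$
Since $r_\ell\le1$, we have $w_\ell(q-1)/w_\ell(q)\ge\mu_\ell(q)/\mu_\ell$. By Assumption 2(b), there is thus $L\ge2J$ such that $w_\ell(y-j)\ge w_\ell(y)/2$ for all $y>L$ and $j\le J$. As $y-j\ge y/2$, the terms with $j\le J$ already give (10).

In both cases $L$ is independent of $n$, $k$ and $\ell$, and we take the larger of the two values. ∎
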